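\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\tick}{\mathtt{tick}}
\newcommand{\true}{\mathtt{tt}}
\newcommand{\false}{\mathtt{ff}}
\newcommand{\suc}{\mathtt{succ}}
\newcommand{\nil}{[\,]}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\serv}{\mathsf{serv}}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\adv}[2]{\langle #1\rangle_{-#2}}
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\inp}{\mathit{inp}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\tree}{\mathit{tree}}
\newcommand{\layer}{\mathit{layer}}
\newcommand{\Wait}{\mathsf{Wait}}
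\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Enum}{\mathsf{Enum}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\route}{\mathsf{route}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\SAC}{\mathrm{SAC}}
\newcommand{\NC}{\mathrm{NC}}

\title{Span Types in the Pi-calculus Capture Threshold Circuit Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\paragraph{Context}
Baillot and Ghyselen~\cite{BG19} gave two type systems for the $\pi$-calculus, which assign to a process a span $K$ and a work $W$. Their main theorem says that the process stops within $K$ time steps under maximal parallelism. One such step is very powerful: any number of senders and receivers, competing for the same channels, are matched at no cost. The theorem thus leaves two questions open. Does $K$ bound the time of a machine that has to perform this matching? And is there a converse, saying that every fast parallel computation can be certified by a type? The latter is not obvious, because the types are restrictive. They are not recursive, a channel has only one communication time, and a server cannot store a channel.

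\paragraph{Approach}
We leave the calculus and both type systems unchanged. We use the general-purpose cost model recommended in~\cite{BG19}, where a tick follows each input, and call such processes \emph{metered}. Some condition of this kind is necessary (Section~\ref{s:limits}).

Our starting point is that a time step amounts to counting. To carry it out, it is enough to number the senders and the receivers of each channel. Conversely, a channel can count: if we put $i$ messages and $j$ receivers on it and wait one unit of time, a message remains exactly when $i>j$. Most of the work goes into assembling such channels into a circuit. This must be done by one process for all input lengths, in logarithmic time, and in such a way that the \emph{types} charge only a constant for each level.

\paragraph{Contributions}
We strengthen the complexity bound of~\cite{BG19} for metered processes in three ways.
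\begin{enumerate}
\item \emph{The bound holds on a machine.} A typed process with initial size $N$ runs on $p$ processors with fetch-and-add in time $O(K+1+(N+W)/p)$, scheduling and matching included (Theorem~\ref{t:pram}).
\item \emph{The bound has an exact converse.} For every $k\ge1$, the languages decided by typed processes of span $O(\log^k n)$ and polynomial work are exactly those of uniform $\TC^k$. We also obtain $\NC$, P and PSPACE (Theorem~\ref{t:main} and Corollary~\ref{c:classes}).
\item \emph{The converse almost preserves work.} Suppose that a process, typable or not, decides a language with actual span $O(\log^k n)$ and actual work $O(n^\alpha)$, $\alpha\ge1$. Then for each $\varepsilon>0$ another process decides it, with types that certify span $O(\log^k n)$ and work $O(n^{\alpha+\varepsilon})$ (Theorem~\ref{t:fine}).
\end{enumerate}
If the answer is required to be independent of the relative speed of threads, we still get exactly $\NC$, but we locate each level only between $\SAC^k$ and $\TC^k$ (Theorem~\ref{t:async}).

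\paragraph{Related Work}
The span bound was later extended to all reduction orders~\cite{BG21} and to types with usages, which handle semaphores~\cite{BGK21}. Temporal session types~\cite{DHP18} and the separation logic of~\cite{MWT26} also bound parallel time. These are soundness results for an abstract cost semantics. To our knowledge, neither a machine bound nor a characterization of parallel classes was known for span types in the $\pi$-calculus. Demangeon and Yoshida~\cite{DY18} capture polynomial time with a typed $\pi$-calculus. Dal Lago, Heindel, Mazza and Varacca~\cite{DHMV12} recover P and EXP with a process machine, and observe that their encodings do not reach sublinear classes such as $\NC$. Our converse is extensional: it may change the program, unlike the relative completeness of~\cite{DG11} for a sequential language.

The closest results concern confluent calculi. Blelloch and Greiner~\cite{BlG95} relate a parallel $\lambda$-calculus to machines and to $\NC$. They also implement speculative evaluation with fetch-and-add~\cite{GB99}, and Theorem~\ref{t:pram} follows their method. Terui~\cite{Ter04} relates families of proof nets to circuits level by level. We also borrow the ticket queues of~\cite{GLR83}, the radix sort by packing of~\cite{NS82}, and the use of maximal progress to program timeouts, familiar from timed process calculi~\cite{HR95}.

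\section{Pi-calculus with Ticks and Size Types}

\subsection{Processes and Runs}

We recall what we need from~\cite{BG19}. Expressions and processes are given by
\begin{align*}
e&::=v\mid 0\mid\suc(e)\mid\nil\mid e::e\mid\true\mid\false\\
P,Q&::=0\ \big|\ (P\mid Q)\ \big|\ (\nu a)P\ \big|\ a(\tilde v).P\ \big|\ {!a(\tilde v)}.P\ \big|\ \out a{\tilde e}\ \big|\ \tick.P\ \big|\ \text{conditionals},
\end{align*}
where a conditional is a case analysis on an integer, a list or a Boolean. A replicated input is called a \emph{server}. The relation $\to$ performs one communication or one conditional, and never acts under a prefix or a tick. The relation $\Rightarrow$ removes all top-level ticks at once. A \emph{run} is a sequence
\[P_0\to^*P_0'\Rightarrow P_1\to^*P_1'\Rightarrow\cdots\]
in which each $P_t'$ is normal for $\to$, and which stops when $P_t'$ has no top-level tick. The reductions from $P_t$ to $P_t'$ take place at \emph{date} $t$. The \emph{length} of a run is its number of steps $\Rightarrow$, and its \emph{work} is the number of ticks removed. A \emph{free reduction} is any sequence of steps $\to$ and of removals of a single top-level tick.

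\begin{definition}
A process is \emph{metered} if the continuation of each of its inputs, replicated or not, starts with $\tick$.
\end{definition}

A metered process has no infinite sequence of steps $\to$, since each step consumes a conditional or an output that is not under a tick, and creates none.

\subsection{Types}

Indices $I,J,K,\dots$ are built from index variables and from symbols for functions on $\mathbb N$. Subtraction is truncated. The base types are $\Bool$, $\Nat[I,J]$ and $\List[I,J](B)$, where $[I,J]$ bounds the size. We write $\Nat[I]$ for $\Nat[I,I]$ and $\LL_J$ for $\List[0,J](\Bool)$. The channel type $\ch_I(\tilde T)$ and the server type $\forall_I\tilde\imath.\serv^{K,W}(\tilde T)$ have a \emph{time} $I$. Times inside $\tilde T$ are counted from the communication. Both types have input-only and output-only supertypes, written $\mathsf{in},\mathsf{out},\mathsf{iserv},\mathsf{oserv}$.

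The type $T_{+I}$ is $T$ with its time increased by $I$; base types are unchanged. The context $\adv\Gamma I$ is $\Gamma$ with its times decreased by $I$. A name whose time is not provably at least $I$ is dropped, except that the right to call a server is kept. A context is \emph{time invariant} if it has only base types and output server types of time $0$.

Figure~\ref{f:rules} displays the two systems together, with judgements $\Gamma\vdash P\lhd(K,W)$ and with index constraints left implicit. The span system ignores $W$. The work system ignores $K$, all times, and time invariance. The branches of a conditional must have the same cost. When the value examined has size in $[I,J]$, the zero or empty branch may assume $I\le0$. The other branch may assume $J\ge1$, and the predecessor or tail has size in $[I-1,J-1]$. By subtyping, one may raise costs, widen size intervals, forget a capability, and exchange provably equal indices. Weakening and substitution of indices and of values are admissible.

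\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
Process, typed in $\Gamma$ & Premises & Cost\\\hline
$0$ & & $(0,0)$\\
$P\mid Q$ & $\Gamma\vdash P\lhd(K,W)$,\quad $\Gamma\vdash Q\lhd(K,W')$ & $(K,W+W')$\\
$(\nu a)P$ & $\Gamma,a:T\vdash P\lhd(K,W)$ & $(K,W)$\\
$\tick.P$ & $\adv\Gamma1\vdash P\lhd(K,W)$ & $(K+1,W+1)$\\
$a(\tilde v).P$ & $a:\mathsf{in}_I(\tilde T)$,\quad $\adv\Gamma I,\tilde v:\tilde T\vdash P\lhd(K,W)$ & $(I+K,W)$\\
$\out a{\tilde e}$ & $a:\mathsf{out}_I(\tilde T)$,\quad $\adv\Gamma I\vdash\tilde e:\tilde T$ & $(I,0)$\\
$!a(\tilde v).P$ & $a:\forall_I\tilde\imath.\mathsf{iserv}^{K,W}(\tilde T)$,\quad $\Theta,\tilde v:\tilde T\vdash P\lhd(K,W)$ & $(I,0)$\\
$\out a{\tilde e}$ & $a:\forall_I\tilde\imath.\mathsf{oserv}^{K,W}(\tilde T)$,\quad $\adv\Gamma I\vdash\tilde e:\tilde T\{\tilde J/\tilde\imath\}$ & $(I+K\{\tilde J/\tilde\imath\},W\{\tilde J/\tilde\imath\})$\\\hline
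\end{tabular}
\caption{Typing Rules. In the rule for servers, the variables $\tilde\imath$ are fresh, and $\Theta$ is a time invariant context obtained from a part of $\adv\Gamma I$ by subtyping.}
\label{f:rules}
\end{figure}

\begin{theorem}[{\cite[Theorems 4 and 5]{BG19}}]\label{t:source}
If a closed process has span $K$ in the first system, its terminating runs have length at most $K$. If it has work $W$ in the second, its free reductions remove at most $W$ ticks.
\end{theorem}

In particular, all free reductions and all runs of a metered process with a work type are finite. The theorem also applies when there are free names, since we can bind them by $\nu$.

\subsection{Deciding a Language}

Throughout, $x$ is a binary word of length $n\ge1$, and $m$ is the number of binary digits of $n$. For $w\in\{0,1\}^m$, let $x_w$ be the bit of $x$ at position $w$, or $\false$ if $w\ge n$. In particular $x_{1^m}=\false$.

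A list cannot be read in sublinear time, so we present $x$ as a tree of servers. Let $\route(a_0,a_1;u,\tilde e)$ be the conditional that sends $(u',\tilde e)$ on $a_1$ if $u=\true::u'$, sends $(u',\tilde e)$ on $a_0$ if $u=\false::u'$, and sends $(\nil,\tilde e)$ on $a_0$ if $u=\nil$. The process $\mathsf{In}_x$ is the parallel composition of
\[!\inp_w(u,r).\tick.\route(\inp_{w0},\inp_{w1};u,r)\quad(|w|<m),\qquad !\inp_w(u,r).\tick.\out r{x_w}\quad(|w|=m).\]
It has cost $(0,0)$ with $\inp_w:\forall_0j.\serv^{I,I}(\LL_j,\mathsf{out}_I(\Bool))$, where $I=m-|w|+1$. We call its root $\inp$.

\begin{definition}
A \emph{decider} is a metered process $P$ with free variables among $\mathbf m,\mathbf n,\inp,\ok$. We write $P[x]$ for $\mathsf{In}_x\mid P$, with $\mathbf m$ replaced by the integer $m$ and $\mathbf n$ by the list of digits of $n$. It \emph{decides} $\mathcal L$ if every run of every $P[x]$ is finite, and ends with a pending output on $\ok$ exactly when $x\in\mathcal L$.

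Its \emph{actual} span and work are the maximal length and work of these runs, as functions of $n$. It has \emph{certified} span $K$ and work $W$ if the two systems assign it these costs in the context
\[\mathbf m:\Nat[m],\quad\mathbf n:\List[m,m](\Bool),\quad\inp:\forall_0j.\mathsf{oserv}^{m+1,m+1}(\LL_j,\mathsf{out}_{m+1}(\Bool)),\quad\ok:\ch_I()\]
for some $I$, where $m$ is read as an index variable.
\end{definition}

By substitution and Theorem~\ref{t:source}, certified costs bound actual costs.

\section{From Processes to Machines}

\subsection{Rounds}

Fix a metered process $\Pi$, the \emph{program}. The constants in this section may depend on $\Pi$. A \emph{thread} is a subterm of $\Pi$ whose free variables have been replaced by names and closed values. A \emph{configuration} is a parallel composition of threads under some restrictions. Its \emph{code} is a table of records of $O(1)$ words, with one record for each name, data constructor and thread. The record of a thread holds a position in $\Pi$ and the identifiers of the values of its variables. For a decider $P$, the processes $P[x]$ are configurations of a single program, with codes of size $O(n)$.

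We treat a name used with different sequences of argument sorts (name or data) as several names. Then any output and any input on the same name can communicate, even without typing.

At the start all threads are \emph{fresh}. A \emph{round} has three stages.
\begin{enumerate}
\item Each fresh thread is expanded. Its top-level conditionals are resolved, its parallel compositions are split, and records are created for its new names and values. This leaves inputs, outputs, servers, threads starting with a tick, and possibly stuck conditionals.
\item For each name, all pending outputs are received by a server if the name has one. Otherwise outputs and inputs are paired until one kind is exhausted.
\item The leading ticks are removed. The threads so obtained are the fresh threads of the next round.
\end{enumerate}

\begin{lemma}\label{l:rounds}
Consider a configuration with a code of size $N$, whose runs have length at most $K$ and work at most $W$. The rounds follow one of its runs and complete it within $K+1$ rounds. If round $t$ has $f_t$ fresh threads, then $\sum_tf_t\le N+W$. Each expansion reads and creates $O(1)$ records, and $O(N+W)$ records are created in all.
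\end{lemma}

\begin{proof}
An expansion only moves down the syntax tree of $\Pi$, so it has constant size. Stages 1 and 2 consist of steps $\to$. As $\Pi$ is metered, each communication produces a thread that starts with a tick. So no redex is left after stage 2, and stage 3 is the step $\Rightarrow$, unless the run has ended. Finally, $f_0\le N$, and $f_{t+1}$ is the number of ticks removed in round $t$. This number also bounds the number of communications of that round.
\end{proof}

\subsection{A Bounded Number of Processors}

We use a synchronous concurrent-read concurrent-write PRAM, with words of $O(\log(N+W+p))$ bits and a zero-initialized memory addressed by tuples of words. It has a unit-cost fetch-and-add instruction, and simultaneous requests on a cell are served in the order of the processors. This instruction is also known as multiprefix. With it, $p$ processors compute the prefix sums of $f$ numbers in time $O(f/p+1)$.

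\begin{theorem}\label{t:pram}
For each metered program there is a deterministic PRAM algorithm with the following property. Given the code, of size $N$, of a configuration typed with span $K$ and work $W$, it computes the code of the last process of a run in time $O(K+1+(N+W)/p)$ on $p$ processors.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:source} and Lemma~\ref{l:rounds}, it suffices to perform round $t$ in time $O((f_t+f_{t+1})/p+1)$. In particular we must not visit threads that keep waiting. The fresh threads are stored in an array. Stage 1 takes time $O(f_t/p+1)$, new records being allocated by fetch-and-add.

For stage 2, each name $a$ has three counters $\mathit{out}_a,\mathit{in}_a,\mathit{done}_a$ and a cell for a server. A new output draws a ticket $j$ from $\mathit{out}_a$ and stores itself at address $(a,\mathit{out},j)$. New inputs do the same with $\mathit{in}_a$. Among the new servers on $a$, one is elected by fetch-and-add and recorded.

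Only the names that have just received a new thread can have a redex. Each of them elects one representative, using a counter at address $(a,t)$. The representative computes $\delta=\mathit{out}_a$ if $a$ has a server, and $\delta=\min(\mathit{out}_a,\mathit{in}_a)$ otherwise. The outputs to be consumed are those with tickets in $[\mathit{done}_a,\delta)$. Each goes to the server if there is one, and otherwise to the input with the same ticket. The representative records this interval and sets $\mathit{done}_a$ to $\delta$.

There are $O(f_t)$ intervals, of total length at most $f_{t+1}$. List the nonempty ones and lay them end to end by a prefix sum. Mark the first position of each, and take a second prefix sum. Each position now knows its interval, hence its name and ticket. So the communications can be shared evenly among the processors, which flag the consumed threads. Stage 3 collects the $f_{t+1}$ new fresh threads in an array. After the last round, one compaction in time $O((N+W)/p+1)$ extracts the final code.
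\end{proof}

\subsection{Threshold Circuits}

A \emph{threshold circuit} has NOT gates, and AND, OR and strict majority gates of unbounded fan-in.

\begin{definition}
A family of threshold circuits is \emph{uniform of order} $s=s(n)\ge m$ if its gates are named by words of length $s$, the numbers $0,\dots,n-1$ name the inputs and $n$ the output, and the following holds. A multitape Turing machine, given $n$ in binary, computes in time $O(s)$ the number $s$ in unary, the kind of a given gate, and whether one given gate is a predecessor of another.

The family has \emph{degree} $h\le s$ if moreover each gate has at most $2^h$ successors, and the machine computes in time $O(s)$ the number $h$ in unary and a map $(g,j)\mapsto g_j$, for $j\in\{0,1\}^h$, such that each predecessor of $g$ is $g_j$ for exactly one $j$.
\end{definition}

Such circuits have at most $2^{s+h}$ wires. A family of order $s$ always has degree $s$, with $g_j=j$. Order $O(m)$ and depth $O(m^k)$ give the usual DLOGTIME-uniform class $\TC^k$~\cite{BIS90,Imm99}. We use the standard fact that comparison, multiplication, counting and iterated addition are in uniform $\TC^0$, which is closed under first-order definitions~\cite{BIS90,Vol99}.

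To save wires we work on a grid. Fix $r\ge1$, and let $F=2^\beta$ and $M=F^r$. An \emph{array} has $M$ cells, indexed by $r$ digits in base $F$. Each cell holds $O(F)$ words of $O(r\beta)$ bits, including its index. A \emph{line} is a set of $F$ cells whose indices differ only in a given digit. A \emph{line step} chooses a digit and applies one function of uniform $\TC^0$ to all the corresponding lines.

\begin{lemma}\label{l:lines}
Let $C$ be a constant power of two, $F\ge 2C$, and suppose that the first $M/2C$ cells hold one record each, with keys of $O(1)$ words. Each of the following operations takes a number of line steps that depends on $r$ but not on $\beta$.
\begin{enumerate}
\item Replace each record by at most $C$ records computed from it, and move the results to the front.
\item Give each record its \emph{rank}, the number of earlier records with the same key.
\item Let each record \emph{look up} a record with a given key, if there is one.
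\end{enumerate}
The line functions come from a finite list that does not depend on $r$.
\end{lemma}

\begin{proof}
\emph{Prefixes.} Consider addition, or the associative operation that keeps the last marked record. Call $t$-block a set of cells that agree on all but the $t$ lowest digits. Suppose that each cell knows the combination of its whole $t$-block, and of the part of that block before it. A line for digit $t+1$ meets each $t$-block of a $(t+1)$-block once, so one step passes from $t$ to $t+1$. Thus $r$ steps compute all prefixes and the total, and $F$ such computations can run side by side.

\emph{Packing.} Suppose that some records must move, in order, to consecutive positions. Correct their digits from the lowest to the highest, one per step. If two records met after $t$ steps, their origins would agree on the other digits, and so differ by less than $F^t$. Their destinations would differ by no more than their origins, and also by a nonzero multiple of $F^t$. So records never meet.

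\emph{Sorting.} To sort stably on one base-$F$ digit of the key, compute the destinations by $F$ prefix sums, one for each value of the digit, and run $F$ packings side by side. Repeating this for the $O(r)$ digits of the key, lowest first, sorts the array. Empty cells carry the largest key.

Cells at distances that are multiples of $M/2C$ lie on one line. So a record can emit up to $2C$ records in one step, and a sort then gives operation 1. For ranks, sort by key, mark the records whose key differs from the previous one, and subtract from each position the last marked position. For lookups, let each record emit a request, sort by key with the requests last among equal keys, and give each request the last record before it that is not a request. In both cases a further sort brings the answers back.

The line functions only add, compare and select words and digits. They can read $r$, $\beta$ and the current digit from their input, so their list is independent of $r$.
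\end{proof}

\begin{theorem}\label{t:circuits}
Let $P$ decide $\mathcal L$ with actual span $K$ and actual work $W$. There is a constant $c_0$ such that the following holds for every fixed $r$. Suppose that $n+W\le2^{r\beta}$ and $K<2^\kappa$, where $\beta$ and $\kappa$ are computable in unary from $n$ in time $O(\beta+\kappa)$. Then $\mathcal L$ has uniform threshold circuits of depth $O(2^\kappa)$, order $(r+c_0)\beta+\kappa+O(1)$ and degree $c_0\beta+O(1)$. Only the constants hidden in $O(\cdot)$ depend on $r$.
\end{theorem}

\begin{proof}
Increase $\beta$ by a constant, so that the $O(n+W)$ records of Lemma~\ref{l:rounds} always fit in the first $M/2C$ cells, and so that a word has at most $F$ bits.

A round is a constant number of operations of Lemma~\ref{l:lines}. In stage 1, threads look up the data they inspect and create new records. These are numbered by their ranks, added to a running total. In stage 2, each output is ranked among the outputs on its name, and likewise each input. An output looks up a server on its name and, failing that, the input with the same name and rank. An input makes the symmetric lookups to learn whether it is consumed. Stage 3 is local.

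We perform $2^\kappa$ rounds; those after the end of the run change nothing. A last lookup searches for an output on $\ok$. Number the names of $\mathsf{In}_x$ as in a binary heap. Then each bit of the initial array is either a constant, computable in linear time from $n$ and its position, or a bit of $x$. Each bit of $x$ is used once.

A line has $O(F^3)$ bits. So each function of our finite list has uniform circuits of constant depth and order at most $c_0\beta+O(1)$, with $c_0$ independent of $r$. We use one copy for each line in each step. A gate is named by its round, its step in the round, its line, and its name within the copy. This takes $\kappa+O(1)+r\beta+c_0\beta$ bits. A copy is joined to the rest only by one wire at each of its inputs and outputs, and the other end of that wire is found in linear time by rearranging the fields of the name. This gives uniformity and the degree bound.
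\end{proof}

\section{From Circuits to Typed Processes}

\subsection{Intermediate Lemmas}

We first define a loop construction. A \emph{state} is a tuple of Booleans and lists of Booleans. It has type $Z_J$ when its lists have type $\LL_J$. An \emph{update} is a map on states given by a finite nest of conditionals. At each leaf of the nest, every new list is obtained by adding at most $\gamma$ Booleans to an old list, to one of its tails, or to $\nil$. So an update maps $Z_J$ to $Z_{J+\gamma}$.

Given an integer variable $\mathbf k$, a process $Q$ and $\rho\in\{1,2\}$ updates $U_1,\dots,U_\rho$, let
\begin{align*}
\mathsf{Loop}_{\mathbf k}(Q)=(\nu g)\big(\out g{\mathbf k,\tilde y,\tilde z}\mid{}&!g(k,\tilde y,\tilde z).\tick.\mathtt{match}\ k\ \{0\mapsto Q;\\
&\quad\suc(k')\mapsto\out g{k',\tilde y,U_1(\tilde z)}\mid\dots\mid\out g{k',\tilde y,U_\rho(\tilde z)}\}\big).
\end{align*}
Here $\tilde z$ is the state, and an output containing $U(\tilde z)$ stands for the nest of $U$ with an output at each leaf. The parameters $\tilde y$ are the other free variables of $Q$, except those kept in a time invariant context $\Theta$. Passing them as arguments is what allows $Q$ to use channels. If $\mathbf k$ has value $H$, the loop starts $\rho^H$ copies of $Q$ exactly $H+1$ dates after its own start.

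\begin{lemma}[Loops]\label{l:loop}
Let $\Theta$ contain $\mathbf k:\Nat[H]$, and let $J$ be an index variable that does not occur in $\Theta$, $K$, $W$ or the current constraints. If $\Theta,\tilde y:\tilde T,\tilde z:Z_J\vdash Q\lhd(K,W)$, then
\[\Theta,\ \tilde y:\tilde T_{+(H+1)}\{J+\gamma H/J\},\ \tilde z:Z_J\vdash\mathsf{Loop}_{\mathbf k}(Q)\lhd(K+H+1,W'),\]
where $W'=W+H+1$ if $\rho=1$, and $W'=2^H(W+2)$ if $\rho=2$.
\end{lemma}

\begin{proof}
Let $W_i=W+i+1$ if $\rho=1$, and $W_i=2^i(W+2)-1$ if $\rho=2$. Give $g$ the type
\[\forall_0\,i,J.\ \serv^{K+i+1,\,W_i}\big(\Nat[i],\ \tilde T_{+(i+1)}\{J+\gamma i/J\},\ Z_J\big).\]
After the tick, $\tilde y$ has types $\tilde T_{+i}\{J+\gamma i/J\}$. When $i\le0$ these are equivalent to $\tilde T$, so $Q$ is typed. When $i\ge1$ they are the types required by a call at $(i-1,J+\gamma)$, which has span $K+i$. For the work, $W_0=W+1$ and $W_i=1+\rho W_{i-1}$. The first call is at $(H,J)$.
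\end{proof}

We use four instances. With no state and $\gamma=0$, we write $\Wait_{\mathbf k}$ for $\rho=1$ and $\Rep_{\mathbf k}$ for $\rho=2$. The loop $\Enum_{\mathbf k}$ has the two updates that add $\false$ and $\true$ to an initially empty list, so it enumerates $\{0,1\}^H$. Finally, a multitape Turing machine is simulated with linear overhead by a finite control and Boolean stacks. A constant number $\gamma$ of steps of such a machine is an update, and $\Run_{\mathbf k}$ is the loop with this single update. A halted machine keeps its state.

The next lemma supplies the integers that drive the loops. Call \emph{standard} the functions
\[p\,(\lceil m/q\rceil+1),\qquad p\sum_{t\le k}\binom mt,\qquad p\,2^{k(m+1)},\qquad\text{for integers }p,q,k\ge1.\]
The second one is $\Theta(m^k)$.

\begin{lemma}[Integers]\label{l:integers}
If $H$ is standard, a metered process with $\mathbf m:\Nat[m]$ sends $H(m)$ on a channel of type $\mathsf{out}_I(\Nat[H])$, at cost $(I,I)$ with $I=O(H)$. It does so in every maximal free reduction.
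\end{lemma}

\begin{proof}
Let $g(i,j)=\sum_{t\le j}\binom{\lceil i/q\rceil}t$. Then $g(i,j)=1$ if $i=0$ or $j=0$. Otherwise $g(i,j)=g_1+g_2$, where $g_1=g(i-q,j)$ and $g_2=g(i-q,j-1)$. Consider
\begin{align*}
!\mathit{add}(y_1,y_2,z,r).\tick.\ &\mathtt{if}\ y_1=0\text{ or }y_2=0\ \mathtt{then}\ \out r{\suc^p(z)}\ \mathtt{else}\\
&(\nu r')\big(\out{\mathit{add}}{y_1-q,y_2,z,r'}\mid r'(z').\tick.\out{\mathit{add}}{y_1-q,y_2-1,z',r}\big),
\end{align*}
where the tests and subtractions abbreviate nested matches. With $I=3g(i,j)-2$, give it the type
\[\forall_0\,i,j,l.\ \serv^{I,I}\big(\Nat[i],\Nat[j],\Nat[l],\mathsf{out}_I(\Nat[l+p\,g(i,j)])\big).\]
In the first branch $I=1$. In the second, $r'$ has time $3g_1-2$, and $1+(3g_1-2)+1+(3g_2-2)=I$. A call on $(m,1,0)$ gives the first function. With $q=1$, a call on $(m,k,0)$ gives the second. For the third, compute $k(m+1)$ first, and use $g(i,i)=2^i$ for $q=1$.
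\end{proof}

We now put circuits in a form where all gates and all levels are alike.

\begin{definition}
A \emph{network} with parameters $s,h$ has the set of nodes $\{0,1\}^s$, and each node has $2^h$ \emph{ports}. A port is empty, or holds a literal $x_w=\sigma$, or holds $+u$ or $-u$ for a node $u$. Each node is mentioned in at most $2^h$ ports. We set $y^0_v=0$. For $l\ge1$, let $\Sigma^l_v$ be the number of true literals in the ports of $v$, plus the terms $\pm y_u^{l-1}$ for its ports $\pm u$. We set $y^l_v=1$ if $\Sigma^l_v\ge2$, and $y^l_v=0$ otherwise.
\end{definition}

\begin{lemma}[Networks]\label{l:network}
Let $\mathcal L$ have uniform circuits of order $s_0$, degree $h_0$ and depth $d_0$. Let $s\ge s_0+2$, $s\ge h\ge h_0+2$ and $d\ge2d_0+2$. For each $n$ there is a network such that $y^d_{0^s}=1$ exactly when $x\in\mathcal L$. One machine computes the content of port $j$ of node $v$ from $(n,v,j)$ in time $O(s)$.
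\end{lemma}

\begin{proof}
Each gate $g$ gives two nodes $g$ and $\bar g$, named $10g$ and $11g$ and padded with zeros. The constant $1$ is the literal $x_{1^m}=\false$, and the constant $2$ takes two ports. An input gate has two copies of its literal. For the other gates, with $u$ ranging over the predecessors, we use the sums
\[\text{OR}:1+\sum u,\qquad\text{AND}:2-\sum\bar u,\qquad\text{NOT}:1+\sum\bar u,\qquad\text{majority}:1+\sum u-\sum\bar u.\]
The node $\bar g$ has the sum $2-g$, and the node $0^s$ has the sum $1+g$ for the output gate $g$. All other ports are empty.

By induction, if $g$ has depth $\delta$, then $y^l_g$ is its value for $l\ge2\delta+1$, and $y^l_{\bar g}$ is the opposite value for $l\ge2\delta+2$. We reserve two ports for each candidate predecessor $g_j$ and two for constants, so $2^{h_0+2}$ ports suffice. Each node is mentioned at most $2^{h_0}+2$ times. The time bound follows from uniformity.
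\end{proof}

\subsection{The Process}

Fix such a network, and let $\mathbf s,\mathbf h,\mathbf d$ be variables holding $s,h,d$. Figure~\ref{f:process} builds $d$ \emph{layers}. Each layer is a binary tree of height $s$ with one leaf per node. The leaf $v$ of layer $l$ has a channel $c$, on which it accumulates $\Sigma^l_v$, and it opens a server $b$ if $y^l_v=1$.

A port $\pm u$ sends a \emph{request} $(u,z,c)$, where $z$ is the sign, to the root $e$ of the previous layer. The request travels down to the leaf $u$ and calls its server. If that server opens, it puts on $c$ a message for a positive sign, and an input for a negative sign. We call such an input an \emph{absorber}.

Two features make the types precise enough. First, requests are carried by one-shot inputs, called \emph{forwarders}, because a server could not store a name whose time lies in the future. Second, a new layer is started every four dates, without waiting for the previous one. So the time needed for building and routing is paid once, and not once per layer.

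\begin{figure}[ht]
\small
\begin{align*}
\mathsf{Ports}={}&\Enum_{\mathbf h}\,\Run_{\mathbf s}\big(\text{according to the content of the port,}\\
&\qquad\text{empty}\mapsto0;\\
&\qquad\text{node $u$ with sign $z$}\mapsto\Wait_{\mathbf m}(\out e{u,z,c});\\
&\qquad\text{literal }x_u=\sigma\mapsto(\nu r)(\out\inp{u,r}\mid r(y).\tick.\ite{y=\sigma}{\out c{}}0)\big)\\[3pt]
\mathsf{Open}={}&!b(z,c').\tick.\ite z{\out{c'}{}}{c'().\tick.0}\\[3pt]
\mathsf{Probe}={}&\Wait_{\mathbf h}\Wait_{\mathbf s}\Wait_{\mathbf m}\Wait_{\mathbf s}\big(\tick.\tick.(\nu f)(c().\tick.\out f{}\mid c().\tick.f().\tick.\mathsf{Open})\big)\\[3pt]
\mathsf{Leaf}={}&(\nu b)(\nu c)\big(\mathsf{Ports}\mid\mathsf{Probe}\mid\Rep_{\mathbf h}(a(u,z,c').\tick.\out b{z,c'})\big)\\[3pt]
\mathsf{Tree}={}&!\tree(k,\mathbf s,v,a,e).\tick.\mathtt{match}\ k\ \{0\mapsto\mathsf{Leaf};\\
&\qquad\suc(k')\mapsto(\nu a_0)(\nu a_1)\big(\out\tree{k',\mathbf s,\false::v,a_0,e}\mid\out\tree{k',\mathbf s,\true::v,a_1,e}\\
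&\qquad\qquad\qquad\mid\Rep_k\Rep_{\mathbf h}(a(u,z,c').\tick.\route(a_0,a_1;u,z,c'))\big)\}\\[3pt]
\mathsf{Layers}={}&!\layer(k,e,o).\tick^4.\mathtt{match}\ k\ \{0\mapsto\out e{\nil,\true,o};\\
&\qquad\suc(k')\mapsto(\nu a)(\out\tree{\mathbf s,\mathbf s,\nil,a,e}\mid\out\layer{k',a,o})\}\\[3pt]
\mathsf{Main}={}&(\nu\tree)(\nu\layer)(\nu e)(\mathsf{Tree}\mid\mathsf{Layers}\mid\out\layer{\mathbf d,e,\ok})
\end{align*}
\caption{Evaluation of a Network}
\label{f:process}
\end{figure}

In $\mathsf{Ports}$, the state of $\Enum$ consists of $\mathbf n$, $v$ and the port number. These are the initial stacks of $\Run$, which executes the machine of Lemma~\ref{l:network}. We choose $\gamma$ so that it halts within $\gamma s$ steps. It leaves the kind of the port and the sign in Booleans, and the address $u$ on a stack, in the order in which $\route$ reads it. Note that $\mathsf{Main}$ is metered. We put
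\[\Lambda=h+s+m+3,\qquad R=\Lambda+s,\qquad G=2^h(3s+2m+20).\]

\subsection{Typing and Correctness}

\begin{lemma}\label{l:typing}
Add $\mathbf s:\Nat[s]$, $\mathbf h:\Nat[h]$ and $\mathbf d:\Nat[d]$ to the context of a decider, and give $\ok$ the time $4d+R+s+8$. Then
\[\mathsf{Main}\lhd\big(4d+R+s+9,\ (d+1)(4+(s+1)2^sG)\big).\]
\end{lemma}

\begin{proof}
Write $A^k_I[J]=\ch_I(\LL_J,\Bool,\ch_{k+3}())$. This is the type of a tree channel with $k$ levels below it. We first treat $s$ and $J$ as index variables, and type $\mathsf{Leaf}$ with $v,\mathbf n:\LL_J$ and
\[e:A^s_\Lambda[J+h+\gamma s],\qquad c:\ch_{R+3}(),\qquad a:A^0_{R+4}[J'],\qquad b:\forall_{R+5}.\serv^{3,2}(\Bool,\ch_2()),\]
where $J'$ is arbitrary.

\emph{Ports.} Consider the final case analysis, with a state of type $Z_J$, with $e:A^s_{m+1}[J]$, and with $c$ of time $m+s+4$. When $e$ reaches time $0$, the channel $c$ has time $s+3$, as the type of $e$ requires. So the request costs $(m+1,m+1)$ by Lemma~\ref{l:loop}. For a literal, take $r:\ch_{m+1}(\Bool)$; the cost is $(m+s+4,m+2)$. Applying Lemma~\ref{l:loop} to $\Run$ and then to $\Enum$ adds $s+h+2$ to the times. It gives $e$ and $c$ the types displayed above, and $\mathsf{Ports}\lhd(R+3,\,2^h(m+s+5))$.

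\emph{Probe.} In the body of $\mathsf{Open}$, the channel $c'$ has time $1$ after the tick. The branches cost $(1,0)$ and $(2,1)$, so the body costs $(3,2)$, as declared. It uses no outside name. The four waits and two ticks of $\mathsf{Probe}$ last $R+3$, after which $c$ has time $0$ and $b$ has time $2$. With $f:\ch_1()$, the rest costs $(2,3)$. So $\mathsf{Probe}\lhd(R+5,R+6)$.

\emph{Leaf.} In a forwarder, after the input and the tick, $b$ has time $0$ and $c'$ has time $2$. The call is therefore typed, and the forwarders together cost $(R+8,5\cdot2^h)$. Since $R+6\le2^h(2s+m+9)$, we get $\mathsf{Leaf}\lhd(R+8,G-1)$.

\emph{Tree.} From now on $A^k_I$ means $A^k_I[(\gamma+1)s+m+h]$. We take
\[\tree:\forall_0\,i,j.\ \serv^{\,i+R+9,\ (i+1)2^iG}\big(\Nat[i],\Nat[s],\LL_j,A^i_{R+5},A^s_{\Lambda+i+1}\big),\]
where $s$ is replaced by $i+j$ everywhere, including in $\Lambda$, $R$, $G$ and $A$. Apart from its arguments, the body uses only $\mathbf h,\mathbf m,\mathbf n,\inp$ and calls to $\tree$, which form a time invariant context. After the tick we have $a:A^i_{R+4}$ and $e:A^s_{\Lambda+i}$.

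If $i\le0$, then $s=j$, and the typing of $\mathsf{Leaf}$ applies with $J=j+m$. If $i\ge1$, take $a_0,a_1:A^{i-1}_{R+5}$. The two calls are at $(i-1,j+1)$, which preserves $s$. They have span $i+R+8$ and total work $i2^iG$. In a forwarder, after the input and the tick, $a_0$ and $a_1$ have time $0$, and $c'$ has time $i+2=(i-1)+3$, as required. Lemma~\ref{l:loop} applies twice, because $R+4\ge(i+1)+(h+1)$. The forwarders thus have span $R+5$ and work at most $2^i(3\cdot2^h+2)\le2^iG-1$. Adding the tick gives the declared cost.

\emph{Layers.} With $s$ again the size of the outer variable $\mathbf s$, we take
\[\layer:\forall_0\,i.\ \serv^{\,4i+R+s+9,\ (i+1)(4+(s+1)2^sG)}\big(\Nat[i],A^s_{R+5},\ch_{4i+R+s+8}()\big).\]
After the four ticks, $e$ has time $R+1=\Lambda+s+1$, and $o$ has time $4i+R+s+4$. If $i\le0$, then $o$ is $s+3$ later than $e$, so the output is typed, with span $R+1$. If $i\ge1$, take $a:A^s_{R+5}$. The call to $\tree$ at $(s,0)$ costs $(R+s+9,(s+1)2^sG)$, and the call to $\layer$ is at $i-1$. Both branches fit the declared cost. Finally, $\mathsf{Main}$ calls $\layer$ at $d$.
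\end{proof}

\begin{lemma}\label{l:correct}
Every run of $\mathsf{In}_x\mid\mathsf{Main}$ ends with an output on $\ok$ exactly when $y^d_{0^s}=1$. If no port is negative, the same holds for every maximal free reduction.
\end{lemma}

\begin{proof}
The tree of layer $l$ is called at date $4l$, so its leaves start at date $\tau_l=4l+s+1$. All its forwarders are present by date $\tau_l+h+2$. A tree channel with $k$ levels below it has $2^{k+h}$ identical forwarders. It receives at most that many requests, since each of the $2^k$ leaves below it is mentioned in at most $2^h$ ports. So no request to a layer $l\ge1$ is ever left without a forwarder.

We prove by induction on $l$ that the leaf $v$ of layer $l$ opens its server at date $\tau_l+R+5$ if $y^l_v=1$, and never otherwise.

Each true literal of $v$ puts a message on $c$ at date $\tau_l+\Lambda+1\le\tau_l+R+2$. The requests of $v$ leave at date $\tau_l+\Lambda$. For $l=1$ nobody receives them, in agreement with $y^0=0$. For $l>1$ they descend one level per date, and call the servers of the previous layer at date
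\[\tau_l+\Lambda+s+1=\tau_{l-1}+R+5.\]
By induction, a port $\pm u$ then puts a message or an absorber on $c$ at date $\tau_l+R+2$ if $y_u^{l-1}=1$, and does nothing otherwise.

A run reaches a normal form before time advances. So at the end of that date $c$ holds exactly $\max(0,\Sigma^l_v)$ messages, and it holds no absorber if $\Sigma_v^l>0$. Nothing else is ever sent on $c$. The two inputs of $\mathsf{Probe}$ appear at the next date, and both succeed exactly when $\Sigma^l_v\ge2$. In that case the server opens two dates later. Otherwise there is no communication on $f$, and it never opens. This proves the claim.

The last layer receives only the request $(\nil,\true,\ok)$. It is routed to the leaf $0^s$, and produces an output on $\ok$ exactly when the server of that leaf opens.

Suppose now that no port is negative. A maximal free reduction is finite, by Lemma~\ref{l:typing} and Theorem~\ref{t:source}, so it performs every action that stays enabled. There are no absorbers, hence a server opens exactly when at least two messages are ever sent on its channel $c$. The same induction then applies without dates.
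\end{proof}

\begin{theorem}\label{t:converse}
Let $\mathcal L,s,h,d$ be as in Lemma~\ref{l:network}, with $s,h,d$ standard functions of $m$. Then $\mathcal L$ has a decider with certified span $O(d+s)$ and certified work $O(d\,s^2\,2^{s+h})$.
\end{theorem}

\begin{proof}
The decider computes $s$, $h$ and $d$ in turn by Lemma~\ref{l:integers}, receives each of them by an input followed by a tick, and continues as $\mathsf{Main}$. This prefix costs $O(s+d)$ in both systems, and we add its span to the time of $\ok$. We conclude by Lemmas~\ref{l:network}, \ref{l:typing} and~\ref{l:correct}, using $m,h\le s$.
\end{proof}

\section{The Complexity Bound and Its Converse}

We can now state our main results.

\begin{theorem}\label{t:main}
Let $S$ and $D$ be chosen among the functions $m^k$ and $2^{km}$, for integers $k\ge1$, with $S=O(D)$. The following are equivalent for a language $\mathcal L$.
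\begin{enumerate}
\item $\mathcal L$ has a decider with certified span $O(D)$ and certified work $2^{O(S)}$.
\item $\mathcal L$ has a decider, possibly untypable, with actual span $O(D)$ and actual work $2^{O(S)}$.
\item $\mathcal L$ has uniform threshold circuits of depth $O(D)$ and order $O(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:source} shows that 1 implies 2. For 2 implies 3, apply Theorem~\ref{t:circuits} with $r=1$, $\beta=\Theta(S)$ and $\kappa=\log_2D+O(1)$, and note that $\log D=O(m)=O(S)$. For 3 implies 1, take large enough standard functions $s=h=\Theta(S)$ and $d=\Theta(D)$ in Theorem~\ref{t:converse}.
\end{proof}

\begin{corollary}\label{c:classes}
Deciders with the following certified costs decide exactly the following classes.
\begin{center}
\begin{tabular}{lll}
Span & Work & Class\\\hline
$O(\log^kn)$, $k\ge1$ & $n^{O(1)}$ & uniform $\TC^k$\\
$\log^{O(1)}n$ & $n^{O(1)}$ & $\NC$\\
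$n^{O(1)}$ & $n^{O(1)}$ & $\mathrm P$\\
$n^{O(1)}$ & $2^{n^{O(1)}}$ & $\mathrm{PSPACE}$
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
We have $2^{km}=\Theta(n^k)$ and $\NC=\bigcup_k\TC^k$. Uniform circuits of polynomial size give P, and uniform circuits of polynomial depth and order give PSPACE~\cite{Imm99,Vol99}. Threshold gates do not enlarge the last class, since a depth-first evaluation needs only counters of polynomial length at each level.
\end{proof}

Theorem~\ref{t:main} allows a polynomial loss in the work. For polylogarithmic span, the exponent of the work is in fact preserved.

\begin{theorem}\label{t:fine}
Let $k\ge1$ be an integer and $\alpha\ge1$ a real number. The following are equivalent.
\begin{enumerate}
\item For all $\varepsilon>0$, $\mathcal L$ has a decider with certified span $O(\log^kn)$ and certified work $O(n^{\alpha+\varepsilon})$.
\item For all $\varepsilon>0$, $\mathcal L$ has a decider with actual span $O(\log^kn)$ and actual work $O(n^{\alpha+\varepsilon})$.
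\item For all $\varepsilon>0$, $\mathcal L$ has uniform threshold circuits of depth $O(\log^kn)$, order at most $(\alpha+\varepsilon)m+O(1)$ and degree at most $\varepsilon m+O(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Again 1 implies 2. Assume 2 and fix $\varepsilon$. Take a rational $\alpha'$ with $\alpha<\alpha'<\alpha+\varepsilon/2$, and a decider with actual work $O(n^{\alpha'})$. This fixes the constant $c_0$ of Theorem~\ref{t:circuits}. Choose $r$ such that $c_0\alpha'/r<\varepsilon/2$, and take $\beta=\lceil\alpha'm/r\rceil+O(1)$ and $\kappa=k\lceil\log_2m\rceil+O(1)$. The resulting circuits satisfy 3.

Assume 3, and take the circuits for $\delta=\varepsilon/5$. Among the functions $p(\lceil m/q\rceil+1)$ we can make $p$ as large as we like without changing $p/q$. So there are standard $s\le(\alpha+2\delta)m+O(1)$ and $h\le2\delta m+O(1)$ that satisfy the hypotheses of Lemma~\ref{l:network} for all $n$. With $d=\Theta(m^k)$, Theorem~\ref{t:converse} certifies span $O(m^k)$ and work $O(m^{k+2}n^{\alpha+4\delta})=O(n^{\alpha+\varepsilon})$.
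\end{proof}

\section{Examples}

\paragraph{Merge sort}
For metered merge sort with constant-cost comparisons, \cite{BG19} reports span $O(n)$ and work $O(n\log n)$. By Theorem~\ref{t:pram}, these bounds give time $O(n+(n\log n)/p)$ on $p$ processors.

\paragraph{Majority}
Consider the configuration
\[\tick.c().\tick.\out\ok{}\ \mid\ \prod_{x_i=1}\out c{}\ \mid\ \prod_{x_i=0}c().\tick.0.\]
With $c:\ch_1()$ and $\ok:\ch_2()$, it has span $2$ and work at most $n+2$. Every run produces $\out\ok{}$ exactly when $x$ has more ones than zeros, and $n$ processors can write its code in constant time.

Without fetch-and-add, a concurrent-write PRAM with polynomially many processors needs time $\Omega(\log n/\log\log n)$ to compute parity~\cite{BH89}. The same bound holds for majority, to which parity reduces in constant time. So Theorem~\ref{t:pram} is false for that machine. At logarithmic span, Corollary~\ref{c:classes} shows more: all typed deciders of polynomial work can be simulated on it in time $O(\log n)$, with polynomially many processors, if and only if $\mathrm{AC}^1=\TC^1$. Indeed, $\mathrm{AC}^1$ is the class decided by that machine within these bounds~\cite{Imm99}.

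\section{Other Results}

\subsection{Deciders That Do Not Depend on Timing}

Our absorbers rely on the strategy of~\cite{BG19}, where communication has priority over time. The later semantics of~\cite{BG21} allows any order. Say that $P$ decides $\mathcal L$ \emph{asynchronously} if every maximal free reduction of every $P[x]$ is finite and gives the right answer. Recall that $\SAC^k$ is defined like $\TC^k$, with unbounded OR gates, binary AND gates, and NOT gates only on the inputs.

\begin{theorem}\label{t:async}
For $k\ge1$, the class of languages decided asynchronously with certified span $O(\log^kn)$ and polynomial certified work contains uniform $\SAC^k$ and is contained in uniform $\TC^k$. The union of these classes is $\NC$.
\end{theorem}

\begin{proof}
A run is a maximal free reduction, so the upper bound follows from Theorem~\ref{t:main}. For the lower bound, we modify Lemma~\ref{l:network}. An AND gate gets the sum $u+u'$ of its two predecessors, and the negation of the input $w$ gets the constant $1$ and the literal $x_w=\false$. The nodes $\bar g$ are no longer needed, and no port is negative. The proof of Theorem~\ref{t:converse} then applies with the second part of Lemma~\ref{l:correct}. Finally, $\TC^k\subseteq\NC^{k+1}\subseteq\SAC^{k+1}$~\cite{Vol99}.
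\end{proof}

For instance, directed reachability belongs to $\SAC^1$. So a single typed process solves it in logarithmic span, under every schedule.

\subsection{Limits}\label{s:limits}

Metering cannot simply be dropped. Let $U$ be the update of any stack machine. A server without ticks, which calls itself on $U(\tilde z)$ until the machine halts, has type $\forall_0J.\serv^{0,0}(Z_J,\ch_0())$. So processes of span $0$ and work $0$ perform arbitrary computations, and no computable function of $N$, $K$ and $W$ bounds the time needed to run them.

Two questions remain open. We do not know whether the factor $n^\varepsilon$ in Theorem~\ref{t:fine} can be made polylogarithmic. We also do not know where the asynchronous classes lie between $\SAC^k$ and $\TC^k$.

\end{document}
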